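# An elementary proof of the splitting theorem for SKT and CYT manifolds with parallel Bismut torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brienza, Fino and Grantcharov proved that the universal cover of a compact SKT and CYT manifold with parallel Bismut torsion is the product of a Ricci-flat Kähler manifold and a Samelson space. The earlier proofs rest on a structure theory or a classification of geometries with parallel torsion. We replace that input by a short pointwise computation with traces. The rest of the proof uses only textbook facts, and needs neither compactness nor integrability of the complex structure.

## 1. Introduction

### Notation and statement

All manifolds are connected, and a factor in a product may be a point. Let $g=\langle\cdot,\cdot\rangle$ be a Riemannian metric with Levi-Civita connection $D$. A 3-form $H$ defines skew-symmetric endomorphisms $T_X=T(X,\cdot)$ and a metric connection $\nabla$ with torsion $T$:

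$$\langle T(X,Y),Z\rangle=H(X,Y,Z),\qquad \nabla_XY=D_XY+\tfrac12T(X,Y).$$

The curvature of $\nabla$ is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For an orthonormal basis $(e_i)$ and an orthogonal almost complex structure $J$, put

$$\langle \operatorname{Ric}X,Y\rangle=\sum_i\langle R_{e_i,X}Y,e_i\rangle,\qquad \rho(X,Y)=\tfrac12\operatorname{tr}(R_{X,Y}J).$$

On a Hermitian manifold, the *Bismut connection* is the unique connection of this form with $\nabla J=0$. The metric is *SKT* if $dH=0$ and *CYT* if $\rho=0$.

A *Samelson space* is a Lie group $K\times\mathbb R^k$, with $K$ compact, simply connected and semisimple. It carries the product of a bi-invariant metric and the Euclidean metric, together with an orthogonal left-invariant complex structure.

**Theorem.** *Let $(M,g)$ be a complete, simply connected Riemannian manifold with an orthogonal almost complex structure $J$ and a 3-form $H$ such that*

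$$\nabla J=0,\qquad \nabla H=0,\qquad dH=0,\qquad \rho=0.$$

*Then $(M,g,J)\cong(N,g_N,J_N)\times(G,g_G,J_G)$, where:*

1. *$(N,g_N,J_N)$ is a Ricci-flat Kähler manifold;*
2. *$G=K\times\mathbb R^k$ with $K$ a compact, simply connected, semisimple Lie group, $g_G$ is the product of a bi-invariant metric and the Euclidean metric, and $J_G$ is left-invariant.*

*If $J$ is integrable, then $(G,g_G,J_G)$ is a Samelson space.*

The hypotheses on $J$ and $H$ lift to covers, and the universal cover of a compact manifold is complete. The main theorem of [BFG] therefore follows at once.

**Corollary** ([BFG, Theorem 1.1]). *The universal cover of a compact SKT and CYT Hermitian manifold with parallel Bismut torsion is holomorphically isometric to the product of a Ricci-flat Kähler manifold and a Samelson space.*

### Previous proofs

The difficulty is to show that $\nabla$ is flat away from a Kähler factor. I know of four proofs.

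- **Brienza, Fino and Grantcharov** [BFG] split off the Kähler factor and then quote three theorems. These are the characterization of Bismut Kähler-like metrics [ZZ1], the flatness theorem of Zhao and Zheng [ZZ2, Theorem 3], and the classification of Bismut flat manifolds [WYZ, Theorem 5]. The flatness theorem contains the main work and rests on an analysis of the Chern torsion in special unitary frames.
- **Barbaro, Pediconi and Tardini** [BPT] deduce the result from their classification of SKT manifolds with parallel Bismut torsion. This uses the Samelson–Pittie description of complex structures on compact Lie algebras, root space decompositions and Sasaki 3-manifolds.
- **Papadopoulos** [Pap, §2] gives a simplified proof by applying $\operatorname{Ric}=0$ to each type of factor in a decomposition due to Agricola, Ferreira and Friedrich [AFF]. That decomposition relies on the skew-torsion holonomy theorem [OR].
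- **Moroianu and Schwahn** [MS2, Theorem E] extend the result to non-integrable $J$. They deduce it from a classification of all geometries with parallel, closed, skew-symmetric torsion, which in turn uses the classification of stabilizer-irreducible geometries [MS1, Theorem 4.4].

These works also treat geometries with $\rho\ne0$, which are not considered here.

### What is new

The statement of the Theorem is known; the contribution is the proof. Its key step is the identity

$$\operatorname{tr}(R_{X,Y}T_Z)-\operatorname{tr}(R_{X,Z}T_Y)=2H(\operatorname{Ric}X,Y,Z).$$

When $\operatorname{Ric}=0$, the tensor $\operatorname{tr}(R_{X,Y}T_Z)$ is thus skew in $X,Y$ and symmetric in $Y,Z$, so it vanishes. One more line shows that the curvature takes values in the kernel of $H$.

This computation replaces the flatness theorem and the classifications of non-flat geometries used above. The proof has no decomposition into irreducible factors, no roots, no holonomy classification, no special frames and no case distinctions.

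The surrounding techniques are classical. Lemma 1 is well known (see [AFF] and [MS2, §2]). Step 1 of Proposition 3 is the usual Kähler computation, and its conclusion $\operatorname{Ric}=0$ is also used in [Pap]. The contraction in Step 2 is akin to the one showing that holonomy $G_2$ forces Ricci-flatness [Bo], used here in the opposite direction. Step 3 is the Killing form argument showing that derivations of a semisimple Lie algebra are inner (compare [MP, Lemma 6.1]). Building a group from parallel vector fields goes back to Cartan and Schouten [CS].

### Facts used

Besides basic tensor calculus, we use three standard results.

**(F1)** (de Rham; [KN, Ch. IV, Theorem 6.1].) Let $M$ be complete and simply connected, and let $TM=E\oplus F$ be an orthogonal, $D$-parallel splitting. Then $M$ is a Riemannian product whose factors are tangent to $E$ and $F$.

**(F2)** (Lie–Palais; [Pal, Ch. IV].) Let $\mathfrak g$ be a Lie algebra of complete vector fields on a simply connected manifold $P$. Suppose that evaluation $\mathfrak g\to T_pP$ is bijective for every $p$. Then $P$ has a Lie group structure whose left-invariant vector fields are the elements of $\mathfrak g$. (Indeed, $\mathfrak g$ integrates to a right action of its simply connected group. An orbit map is a covering of $P$, hence a diffeomorphism.)

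**(F3)** ([Mi, Lemma 7.5].) A connected Lie group with a bi-invariant metric is isomorphic to $K\times\mathbb R^k$ with $K$ compact. If the group is simply connected, then $K$ is simply connected and hence semisimple.

## 2. Two standard lemmas

From now on we assume the hypotheses of the Theorem. Sections 2 and 3 are local and use neither completeness nor simple connectivity. The symbol $\mathfrak S$ denotes the cyclic sum over $X,Y,Z$.

Since $g$, $J$ and $H$ are $\nabla$-parallel, every curvature endomorphism $A=R_{X,Y}$ is skew-symmetric, commutes with $J$, and annihilates $H$:

$$H(AU,V,W)+H(U,AV,W)+H(U,V,AW)=0. \tag{1}$$

As $A$ is skew, (1) is equivalent to

$$[A,T_U]=T_{AU}. \tag{2}$$

**Lemma 1.** *We have $[T_X,T_Y]=T_{T(X,Y)}$ and $\mathfrak S\,R_{X,Y}Z=0$. Consequently $\langle R_{X,Y}Z,W\rangle=\langle R_{Z,W}X,Y\rangle$.*

*Proof.* For a connection with torsion $T$ and any differential form $\alpha$,

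$$
\begin{aligned}
d\alpha(X_0,\dots,X_p)={}&\sum_i(-1)^i(\nabla_{X_i}\alpha)(\dots,\widehat{X_i},\dots)\\
&-\sum_{i<j}(-1)^{i+j}\alpha\big(T(X_i,X_j),\dots,\widehat{X_i},\dots,\widehat{X_j},\dots\big).
\end{aligned}
$$

Take $\alpha=H$. The first sum vanishes. The six terms of the second sum agree in pairs, because $H(T(X,Y),Z,W)=\langle T(X,Y),T(Z,W)\rangle$. Thus

$$0=dH(X,Y,Z,W)=2\,\big\langle \mathfrak S\,T(T(X,Y),Z),\,W\big\rangle .$$

This is the Jacobi identity for $T$, which is the first claim. The first Bianchi identity with torsion [KN, Ch. III, Theorem 5.3] now gives

$$\mathfrak S\,R_{X,Y}Z=\mathfrak S\,\big(T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big)=0.$$

Pair symmetry follows from this identity and the two skew-symmetries of $R$, exactly as for the Riemann tensor. ∎

**Lemma 2.** *For every skew-symmetric endomorphism $B$ of a tangent space,*

$$\tfrac12\operatorname{tr}(R_{X,Y}B)=\sum_i\langle R_{e_i,X}Y,Be_i\rangle .$$

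*Proof.* By the Bianchi identity,

$$\operatorname{tr}(R_{X,Y}B)=-\sum_i\langle R_{X,Y}e_i,Be_i\rangle=\sum_i\langle R_{e_i,X}Y,Be_i\rangle+\sum_i\langle R_{Y,e_i}X,Be_i\rangle .$$

By pair symmetry, the last sum is $-\sum_i\langle R_{Be_i,X}Y,e_i\rangle$. Since $B$ is skew, $-\sum_i b(Be_i,e_i)=\sum_i b(e_i,Be_i)$ for every bilinear form $b$. So the two sums on the right are equal. ∎

## 3. The curvature takes values in the kernel of the torsion

**Proposition 3.** *We have $\operatorname{Ric}=0$, and $T_W=0$ for every vector of the form $W=R_{X,Y}Z$.*

*Proof.* **Step 1.** Apply Lemma 2 with $B=J$. Since $J$ is orthogonal and commutes with the curvature,

$$0=\rho(X,JY)=\sum_i\langle R_{e_i,X}JY,Je_i\rangle=\sum_i\langle R_{e_i,X}Y,e_i\rangle=\langle\operatorname{Ric}X,Y\rangle .$$

**Step 2.** Apply Lemma 2 with $B=T_Z$:

$$\tau(X,Y,Z):=\tfrac12\operatorname{tr}(R_{X,Y}T_Z)=\sum_iH(e_i,R_{e_i,X}Y,Z).$$

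In (1), take $A=R_{e_i,X}$ and $(U,V,W)=(e_i,Y,Z)$, and sum over $i$. Since $\sum_iR_{e_i,X}e_i=-\operatorname{Ric}X$, we obtain

$$\tau(X,Y,Z)-\tau(X,Z,Y)=H(\operatorname{Ric}X,Y,Z)=0.$$

So $\tau$ is symmetric in its last two arguments. By definition it is skew in its first two. Hence $\tau(X,Y,Z)=-\tau(Y,Z,X)$, and applying this three times gives $\tau=-\tau$. Therefore

$$\operatorname{tr}(R_{X,Y}T_Z)=0\qquad\text{for all }X,Y,Z. \tag{3}$$

**Step 3.** Let $A=R_{X,Y}$ and $W=AZ$. Using in turn (2), cyclicity of the trace, Lemma 1 and (3), we find

$$\operatorname{tr}(T_W^2)=\operatorname{tr}\big([A,T_Z]\,T_W\big)=\operatorname{tr}\big(A\,[T_Z,T_W]\big)=\operatorname{tr}\big(A\,T_{T(Z,W)}\big)=0 .$$

As $T_W$ is skew, $\operatorname{tr}(T_W^2)=-\sum_i|T_We_i|^2$. Thus $T_W=0$. ∎

## 4. Proof of the Theorem

**The splitting.** Put

$$E=\{X\in TM:\ T_X=T_{JX}=0\},\qquad F=E^\perp .$$

Both are $J$-invariant. Both are preserved by $\nabla$-parallel transport, since $g$, $J$ and $T$ are. In particular they are smooth subbundles.

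Apply Proposition 3 to $R_{X,Y}Z$ and to $JR_{X,Y}Z=R_{X,Y}JZ$. It shows that $R_{X,Y}$ has image in $E$. A skew endomorphism vanishes on the orthogonal complement of its image, so

$$R_{X,Y}(TM)\subset E,\qquad R_{X,Y}|_F=0. \tag{4}$$

By the definition of $E$ and the skew-symmetry of $T$,

$$\nabla_XY=D_XY\quad\text{whenever $X$ or $Y$ is a section of }E. \tag{5}$$

Hence $E$ is $D$-parallel, and so is $F$. By (F1), $M$ is a Riemannian product $N\times G$ of complete, simply connected manifolds tangent to $E$ and $F$ respectively.

In product coordinates the mixed Christoffel symbols vanish. So a section of $E$ is the lift of a vector field on $N$ if and only if it is $D$-parallel in the directions of $F$. The same holds with the factors exchanged.

**The factor $N$.** Let $U$ be the lift of a vector field on $N$, and let $V\in F$. By (5),

$$D_V(JU)=\nabla_V(JU)=J\nabla_VU=JD_VU=0.$$

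Thus $JU$ is again a lift, and $J|_E$ comes from an orthogonal almost complex structure $J_N$ on $N$.

By (5), $\nabla$ restricts to the Levi-Civita connection on each slice $N\times\{q\}$. Therefore $J_N$ is parallel, so $N$ is Kähler, and the Riemann tensor of $N$ is the restriction of $R$. Compute $\operatorname{Ric}$ in an orthonormal basis adapted to $E\oplus F$. The terms with $e_i\in F$ vanish by (4), so the Ricci tensor of $N$ is $\operatorname{Ric}|_E=0$.

**The factor $G$.** Let $\mathfrak g$ be the space of $\nabla$-parallel sections of $F$. The bundle $(F,\nabla)$ is flat by (4), and $M$ is simply connected. Hence evaluation $\mathfrak g\to F_p$ is bijective at every $p\in M$.

For $V\in\mathfrak g$ and $U\in E$, (5) gives $D_UV=\nabla_UV=0$. So the elements of $\mathfrak g$ are vector fields on $G$. They are complete, because $D_VV=\nabla_VV=0$ makes their integral curves geodesics.

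For $V,W\in\mathfrak g$, the definition of torsion gives

$$[V,W]=-T(V,W). \tag{6}$$

The left side is tangent to $G$ and the right side is $\nabla$-parallel, so $[V,W]\in\mathfrak g$. By (F2), $G$ is a Lie group whose left-invariant vector fields are the elements of $\mathfrak g$.

Since $\nabla J=0$, we have $J\mathfrak g=\mathfrak g$. So $J|_F$ comes from a left-invariant almost complex structure $J_G$, and $J=J_N\oplus J_G$.

Parallel fields have constant inner products, so $g_G$ is left-invariant. By (6), each $\operatorname{ad}_V=-T_V|_{\mathfrak g}$ is skew-symmetric, so $g_G$ is bi-invariant. By (F3), $G=K\times\mathbb R^k$ with $K$ compact, simply connected and semisimple. The two factors are orthogonal, because $\operatorname{Lie}(K)=[\mathfrak g,\mathfrak g]$ and $\langle[V,W],Z\rangle=\langle V,[W,Z]\rangle=0$ for central $Z$. Thus $g_G$ is the product of a bi-invariant metric on $K$ and a Euclidean metric.

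Finally, if $J$ is integrable, then so is its restriction $J_G$ to the $J$-invariant submanifold $\{p\}\times G$. In that case $(G,g_G,J_G)$ is a Samelson space. ∎

## 5. Remarks

1. If $E=0$, then (4) says that $R=0$. Since $E$ is tangent to a local Kähler factor, this reproves the flatness statement of [ZZ2] in the form needed in [BFG].

2. In Proposition 3, $J$ serves only to give $\operatorname{Ric}=0$. Omit $J$, and assume $\nabla H=0$, $dH=0$ and $\operatorname{Ric}=0$ on a complete, simply connected manifold. The same proof with $E=\{X:T_X=0\}$ gives $M=N\times K$, with $N$ Ricci-flat and $K$ a compact semisimple group with a bi-invariant metric. No factor $\mathbb R^k$ occurs in the group, since by (6) a central element of $\mathfrak g$ lies in $E\cap F=0$. This statement can also be deduced from the classification in [MS2].
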